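\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Multifractality of waves leaving an open medium at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the multifractal spectrum of the speckle that leaves an open
disordered medium at the Anderson transition. It differs from the spectra of
the bulk and of a reflecting surface. For reciprocal waves in $2+\epsilon$
dimensions the anomalous exponents are
$\Delta_q=q(1-q)[\epsilon/2+(2-q)\epsilon^2/4+O(\epsilon^3)]$, so the symmetry
$\Delta_q=\Delta_{1-q}$ holds at one loop and fails at two. We sum the two
highest powers of $q$ over all loop orders, and show that the exponents do not
depend on the choice of coherent excitation.
\end{abstract}

\maketitle

At a continuous phase transition, the critical exponents of a surface depend
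on its boundary condition. This matters for the Anderson transition of
classical waves, which is usually probed through the radiation that escapes
from the sample. Faez \emph{et al.} found that ultrasound transmitted through
an open elastic network is multifractal, with exponents that look symmetric
under $q\to1-q$ and vary with the excitation~\cite{faez}. The theory available
for comparison, however, describes the bulk and reflecting
walls~\cite{review}.

In this Letter, we calculate the multifractality (MF) of the outgoing waves
themselves. An open surface has its own fixed point, whose anomalous exponents
are, at leading order, one quarter of those of a reflecting surface. They obey
the symmetry only at that order. We obtain the exponents to two loops, their
asymmetry to three loops, and the singularity spectrum in a resummed form. The
derivation uses the standard replica sigma model in $d=2+\epsilon$ dimensions.
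It is controlled for small $\epsilon$, and the numbers that we give for $d=3$
are extrapolations.

We first fix the notation and recall what is known. A monochromatic source
drives a medium at its mobility edge. Let $I_B$ be the flux that leaves
through a surface box $B$ of size $b$, at a distance of order $L$ from the
source. We take $b$ much larger than the microscopic lengths, and much smaller
than $L$ and any localization or absorption length. The moments scale as
\begin{equation}\label{eq:def}
\langle I_B^q\rangle\propto(b/L)^{x_q},\qquad x_q=(d-1)q+\Delta_q .
\end{equation}
The generalized inverse participation ratios of the surface speckle then have
exponents $\tau(q)=x_q-(d-1)$, and the singularity spectrum is
$f(\alpha)=q\alpha-\tau(q)$ with $\alpha=\tau'(q)$. The mean flux is
proportional to the area of the box, so $\Delta_0=\Delta_1=0$.

For time-reversal-invariant systems, one-loop theory gives
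$\Delta_q=\epsilon q(1-q)$ in the bulk~\cite{review} and $2\epsilon q(1-q)$ at
a reflecting surface~\cite{surface}. The relation
\begin{equation}\label{eq:sym}
\Delta_q=\Delta_{1-q}
\end{equation}
holds to all orders in both cases~\cite{mfme}, as a consequence of the
noncompact symmetry of the sigma model~\cite{weyl}. Violations are known in
other settings, where they come from Gaussian short-scale fluctuations or from
algebraic localization~\cite{bilen}.

Work on boundary MF has concerned the reflecting, or ordinary, fixed
point~\cite{surface,babkin}, as was noted recently in Ref.~\cite{fedorenko}.
Point-contact conductances are tied to the exponents of closed
systems~\cite{janssen,monthus}. For open boundaries there are results on
diffusive intensity distributions~\cite{nvr}, on intensity correlations near
the mobility edge~\cite{hildebrand}, and on mean conductances at quantum Hall
transitions~\cite{bettelheim}. The closest field-theoretical work treats the
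$O(N)$ magnet with a pinned surface in $2+\epsilon$
dimensions~\cite{giombi,padayasi}, including the order-$\epsilon$ dimensions
of boundary bilinears~\cite{giombi}. To our knowledge, the spectrum in
Eq.~(\ref{eq:def}) has not been calculated even at one loop.

We proceed in three steps: (1) the moments of the flux are identified with
boundary operators of charge $q$, (2) their dimensions are found from a saddle
point, and (3) the fluctuations around the saddle are summed.

Consider a reciprocal network with a real symmetric dynamical matrix $H$,
which may include several polarizations. It is coupled to outside channels
through real vectors $w_i$. At squared frequency $E$ the Green function is
$G=(E-H+i\sum_iw_iw_i^T)^{-1}$. A coherent source is a complex vector $s$, and
$I_B\propto\sum_{i\in B}|w_i^TGs|^2$. Introduce $n$ real replica fields
$\psi_R^m$ with weight $\exp(\frac i2\psi_R^TG^{-1}\psi_R)$, and $n$ fields
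$\psi_A^m$ with the complex conjugate weight. With
$\psi^\pm=(\psi^1\pm i\psi^2)/\sqrt2$, define
\begin{equation}
Z_i=(w_i^T\psi_R^+)(w_i^T\psi_A^+),\quad
J=(s^T\psi_R^-)(s^\dagger\psi_A^-).
\end{equation}
A field $\psi^+$ contracts only with $\psi^-$. Wick's theorem therefore gives,
for each realization of the disorder,
\begin{equation}\label{eq:wick}
\Big\langle\Big(\sum_{i\in B}Z_i\Big)^qJ^q\Big\rangle_\psi
=(q!)^2\Big(\sum_{i\in B}|w_i^TGs|^2\Big)^q .
\end{equation}
A related use of highest-weight operators for scattering states appears in
Ref.~\cite{bondesan}. We define \emph{charge} by the simultaneous rotation of
the two $(1,2)$ replica planes, normalized so that $Z_i$ has charge one.

The disorder average leads to the sigma model~\cite{schafer,john}
\begin{equation}\label{eq:action}
S=\frac{\kappa_0}{2}\int_{z>0}d^dr\,|\nabla Q|^2,\quad
Q\in\frac{O(n,n)}{O(n)\times O(n)},
\end{equation}
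with $n\to0$. Normal coordinates around the origin of the target space are
real $n\times n$ matrices $W$, which transform as $\psi_R^m\psi_A^{m'}$. We
use the metric $|W|^2=2\,\tr WW^T$. In minimal subtraction at scale $\mu$, the
one-loop bare stiffness is $\kappa_0=\mu^\epsilon[\kappa-1/(2\pi\epsilon)]$.
The two- and three-loop terms of the beta function vanish at
$n=0$~\cite{wegner,review}, so the critical stiffness is
\begin{equation}\label{eq:kstar}
\kappa_*=\frac{1+O(\epsilon^3)}{2\pi\epsilon}.
\end{equation}

Leakage adds the surface term
$\frac12\sum_{i,m}[(w_i^T\psi_R^m)^2+(w_i^T\psi_A^m)^2]$. This operator
measures the mean density of states, which is not critical, so its dimension
at a reflecting wall is zero. Any uniform leakage thus grows with the scale as
$b^{d-1}$ until it imposes $W=0$ at $z=0$. We count the crossover length among
the microscopic lengths. The Dirichlet condition is stable, since its leading
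allowed perturbation $|\partial_zW|^2$ has dimension $2+O(\epsilon)>d-1$. It
breaks $O(n,n)$ to $O(n)\times O(n)$, and so removes the symmetry on which
Eq.~(\ref{eq:sym}) rests.

At this fixed point $Z_i$ becomes $\partial_zW^{++}$. Seen from distances much
larger than $b$, the $q$ factors in Eq.~(\ref{eq:wick}) fuse into the leading
boundary operator of charge $q$, which is $(\partial_zW^{++})^q$. Its
dimension is $x_q$.

To compute $x_q$ we use the semiclassical method of
Refs.~\cite{badel,cuomo}; saddle points were applied to bulk MF in
Ref.~\cite{falko}. At fixed $y=\epsilon q$ the loop expansion reads
\begin{equation}\label{eq:loop}
x_q=\epsilon^{-1}F_{-1}(y)+F_0(y)+\epsilon F_1(y)+\dots
\end{equation}
Each $F_l$ is a power series that vanishes at $y=0$. The coefficient of
$\epsilon^l$ at fixed $q$ is thus a polynomial of degree $l+1$. These
polynomials also apply to noninteger $q$, because each order of
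$\langle I_B^q\rangle$ involves only finitely many cumulants of $I_B$.

The leading term can be evaluated in $d=2$. With $\rho$ the coordinate along
the surface, write $\rho+iz=re^{i\sigma}$. The half plane becomes the strip
$0<\sigma<\pi$ with imaginary time $\ln r$, and $x_q$ is the lowest energy at
charge $q$. Primes and dots will denote derivatives with respect to $\sigma$
and to the real time $T$ on the strip. The matrices whose only nonzero block
is
\begin{equation}
W=\frac\theta2\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}
\end{equation}
form a totally geodesic hyperbolic plane, with metric
$d\theta^2+\sinh^2\!\theta\,d\phi^2$ and $W^{++}=\theta e^{i\phi}/2$.

The minimum lies in this plane for every $n\ge2$. Indeed, all sectional
curvatures of the target are at least $-1$, and no component of $W$ has charge
above one. The vector field that generates the charge therefore has length at
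most $\sinh\theta$ at distance $\theta$ from the origin. By the
Cauchy--Schwarz inequality, the energy is at least
$\frac\kappa2\int\theta'^2d\sigma+q^2/(2\kappa\int\sinh^2\!\theta\,d\sigma)$.
A rigid rotation $\theta=\theta(\sigma)$, $\phi=\omega T$ attains this bound.

The optimal profile has no nodes and obeys
$\theta'^2+\omega^2\sinh^2\!\theta=a$, with $a$ constant. It is a relative of
the folded spinning string~\cite{gkp}. Put
\begin{equation}
\theta'=\sqrt a\cos\beta,\quad \omega\sinh\theta=\sqrt a\sin\beta,\quad
c=\omega\cosh\theta ,
\end{equation}
where $\beta$ runs from $0$ to $\pi$. On this solution $|\nabla Q|^2$ equals
\begin{equation}
V=\theta'^2-\omega^2\sinh^2\!\theta=a\cos2\beta=2\omega^2+a-2c^2,
\end{equation}
and differentiation gives
\begin{equation}\label{eq:ids}
\beta'=c,\quad c''=Vc,\quad c'^2=(c^2-\omega^2)(\omega^2+a-c^2).
\end{equation}
Hence $c$ is a Jacobi dn function of period $\pi$. In terms of theta constants
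of nome $h$, we have
$c=\vartheta_3^2\,\mathrm{dn}[\vartheta_3^2(\sigma-\pi/2)]$ and
\begin{align}
\omega&=\vartheta_4^2=1-4h+4h^2+O(h^4),\nonumber\\
a&=\vartheta_2^4=16h+64h^3+O(h^5).
\end{align}
The Fourier series of $\mathrm{dn}^2$ gives $V=\sum_{k\ge0}V_k\cos2k\sigma$,
with
\begin{equation}\label{eq:fourier}
V_{k\ge1}=-\frac{16k(-h)^k}{1-h^{2k}},\qquad
V_0=\sum_{k\ge1}\frac{32kh^{2k}}{1-h^{4k}}.
\end{equation}
The value of $V_0$ follows from $V(0)+V(\pi/2)=0$. The energy is
$\pi\kappa a/2$ and the charge is $\kappa\omega\int\sinh^2\!\theta\,d\sigma$.
At $\kappa=\kappa_*$ this yields
\begin{equation}\label{eq:LO}
F_{-1}=\frac a4,\qquad y=\frac{a-V_0}{4\omega},\qquad
\frac{dF_{-1}}{dy}=\omega .
\end{equation}
For small $h$ we find $y=4h+8h^2+32h^3+\dots$, so that $h=y/4-y^2/8+O(y^4)$.
Integration of $\omega$ then gives
\begin{equation}\label{eq:LOseries}
F_{-1}=y-\tfrac12y^2+\tfrac14y^3-\tfrac1{16}y^4+O(y^5).
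\end{equation}

The next term, $F_0$, requires the one-loop action
$\frac12\mathrm{Tr}\ln(-D^2+U)$. Here $D$ is the covariant derivative along
the solution. In a moving frame, with $v_\lambda=\partial_\lambda Q$, the
curvature term acts on a fluctuation $\zeta$ as
\begin{equation}\label{eq:U}
U\zeta=\sum_\lambda\big(v_\lambda v_\lambda^T\zeta+\zeta v_\lambda^Tv_\lambda
-2v_\lambda\zeta^Tv_\lambda\big).
\end{equation}
A field of charge $e$ has $D_T=\partial_T+iec$. There is one complex field of
charge $1$, tangent to the hyperbolic plane, on which $U$ has trace $V$. The
two off-diagonal blocks of $\zeta$ contain $2(n-2)$ complex fields of charge
$\frac12$, on which $U=V/4$. All other components are free. Thus
$\tr U=(n-1)|\nabla Q|^2$.

Only two kinds of one-loop graphs are sensitive to the regularization. Those
of second order in the connection carry the factor $\sum e^2=1+(n-2)/2$, which
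vanishes at $n=0$. The other is the tadpole
$\frac12\int\Pi(\mathbf r,\mathbf r)\,\tr U$, where $\Pi$ is the Dirichlet
Green function of $-\nabla^2$. We keep the tadpole in $d$ dimensions and
evaluate the convergent remainder in $d=2$.

At $n=0$ the tadpole replaces $\kappa_0$ by
$\kappa_0-\Pi(\mathbf r,\mathbf r)$. The two terms of $\kappa_0$ cancel at the
fixed point~(\ref{eq:kstar}). The image term of $\Pi$ leaves the stiffness
$\Gamma(\epsilon/2)/[4\pi^{d/2}(2z)^\epsilon]$, which decreases with depth
like the diffusion coefficient of Ref.~\cite{tiggelen}. For fields symmetric
about the surface normal, the volume element is
$\pi^{(d-1)/2}|\rho|^\epsilon d\rho\,dz/\Gamma(\frac{d-1}2)$, with $\rho$ on
the whole line. The product of the two factors is
\begin{equation}\label{eq:keff}
\frac{\Gamma(\frac\epsilon2)\,|\cot\sigma|^\epsilon}
{2^{2+\epsilon}\sqrt\pi\,\Gamma(\frac{1+\epsilon}2)}
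=\frac1{2\pi\epsilon}+\frac{\ln|\cot\sigma|}{2\pi}+O(\epsilon).
\end{equation}
It does not depend on $r$, so the strip remains stationary without any
assumption of conformal invariance in $d>2$. The second term shifts the energy
at fixed charge by
\begin{equation}\label{eq:shift}
\frac1{4\pi}\int_0^\pi V\ln|\cot\sigma|\,d\sigma
=\sum_{k\ \mathrm{odd}}\frac{V_k}{4k}.
\end{equation}

The remainder is a sum of zero-point energies. As for the spinning
string~\cite{beccaria}, they are governed by a Lam\'e equation,
\begin{equation}\label{eq:lame}
-u''+Vu=\Omega^2u,\qquad u(0)=u(\pi)=0 .
\end{equation}
Let $\Omega_1<\Omega_2<\dots$ be its frequencies. By Eq.~(\ref{eq:ids}),
$\sin\beta$ and $\cos\beta$ solve the differential equation with
$\Omega^2=\omega^2$ and $\omega^2+a$, respectively. The first is the Dirichlet
ground state, so $\Omega_1=\omega$. The second is the first excited Neumann
state, so $\Omega_2^2>\omega^2+a$.

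In the sector of charge $1$, the fields $X=\delta\theta$ and
$Y=\sinh\theta\,\delta\phi$ obey
\begin{align}
\ddot X-X''-(2c^2-\omega^2)X-2c\dot Y&=0,\nonumber\\
\ddot Y-Y''+(V-\omega^2)Y+2c\dot X&=0 .
\end{align}
One family of solutions is $X=-\cos\beta\sin j\sigma\sin jT$,
$Y=\sin\beta\cos j\sigma\cos jT$, with $j=0,1,\dots$. The mode $j=0$ is the
phase conjugate to the charge. For the second family, take a solution of
Eq.~(\ref{eq:lame}) and set $\tilde u=u'\sin\beta-cu\cos\beta$, so that
$\tilde u'=(\omega^2-\Omega^2)u\sin\beta$. Substitution shows that
\begin{align}
X&=\Omega\,\tilde u\cos\Omega T,\nonumber\\
Y&=[(\Omega^2-\omega^2)u\cos\beta-c\tilde u]\sin\Omega T
\end{align}
is a solution that vanishes at both ends. It is nonzero unless
$\Omega=\Omega_1$. The frequencies therefore come in pairs
$(k-1,\Omega_{k+1})$ with $k\ge1$. As $h\to0$ these tend to the full free
spectrum $k\mp1$, so no mode is missing.

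A field $\chi e^{-i\nu T/2}$ of charge $\frac12$ obeys
\begin{equation}\label{eq:half}
\chi''+\tfrac14[(\nu-c)^2-V]\chi=0 .
\end{equation}
Recall that $|R|^{1/2}\exp(\pm iK\int d\sigma/R)$ solves $\chi''+A\chi=0$
whenever $K^2=AR^2+\frac12RR''-\frac14R'^2$ is constant. Equation
(\ref{eq:ids}) implies
\begin{multline}
(\nu^2-c^2)^2-V(\nu^2-c^2)-c'^2\\
=(\nu^2-\omega^2)(\nu^2-\omega^2-a)\equiv p^2 .
\end{multline}
By this identity, $R=\nu^2-c^2$ and $K=\nu p$ solve Eq.~(\ref{eq:lame}) with
$\Omega=\nu$, while $R=\nu+c$ and $K=p/2$ solve Eq.~(\ref{eq:half}). For
$\nu^2>\omega^2+a$ and $p>0$, the two phases accumulated across the strip are
\begin{equation}\label{eq:phase}
P(\nu)=\int_0^\pi\!\frac{\nu p\,d\sigma}{\nu^2-c^2},\quad
\int_0^\pi\!\frac{p\,d\sigma}{2(\nu+c)}=\frac{P(\nu)-\pi}2 .
\end{equation}
The last equality uses $c\,d\sigma=d\beta$ and
$\int_0^\pi d\beta/(\nu^2-\omega^2-a\sin^2\!\beta)=\pi/p$. The Lam\'e
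frequencies with $j\ge2$ are thus fixed by $P(\Omega_j)=\pi j$, and
Eq.~(\ref{eq:half}) has Dirichlet solutions at
$\nu=\pm\Omega_3,\pm\Omega_5,\dots$. There is one more at $\nu=-\Omega_1$,
namely $\chi=\sqrt{c-\omega}$. The frequency pairs are
$(\frac12\Omega_{2k-1},\frac12\Omega_{2k+1})$, which tend to the full free
spectrum $k\mp\frac12$.

We now sum half the frequencies, with multiplicity $2(n-2)\to-4$ for charge
$\frac12$, and subtract the free values. The sum may be taken pair by pair: a
smooth frequency cutoff differs from this prescription by a constant
proportional to $\sum e^2=0$. The tadpole has already been counted and must be
removed. Since $\Pi=\sum_k\sin^2(k\sigma)/(\pi k)$ at coincident points of the
strip, its removal adds $\sum_k(2V_0-V_k)/(8k)$. Including
Eq.~(\ref{eq:shift}) and writing $\eta_j=\Omega_j-j$, we obtain
\begin{multline}\label{eq:NLO}
F_0=\sum_{k\ge1}\Big[\tfrac12\eta_{k+1}-\eta_{2k-1}-\eta_{2k+1}\\
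+\frac{V_0}{4k}+\frac{2h^k}{1-h^{2k}}\Big].
\end{multline}
The series converges because $\eta_j=V_0/(2j)+O(j^{-3})$.

To expand $F_0$, note that $h\to-h$ only translates $c$ by $\pi/2$. Hence $P$
is even in $h$, and so is $\Omega_j$ for $j\ge2$. Second-order perturbation
theory gives $\Omega_j^2=j^2+V_0+V_1^2/[8(j^2-1)]$. For $j=2$, the diagonal
element $-V_2/2$ replaces the equal contribution $V_1^2/16$ of the absent
level $j-2$. Therefore
\begin{equation}
\eta_j=8h^2\Big(\frac1{j-1}+\frac1{j+1}\Big)+O(h^4),\quad j\ge2 .
\end{equation}
In Eq.~(\ref{eq:NLO}), these terms and $V_0/(4k)$ telescope to $2h^2$. The
term $-\eta_1$ gives $4h-4h^2$, and the last term gives $2h+2h^2+4h^3$. Up to
fourth-order corrections,
\begin{equation}\label{eq:NLOseries}
F_0=6h+4h^3=\tfrac32y-\tfrac34y^2+\tfrac1{16}y^3 .
\end{equation}

Equations~(\ref{eq:LOseries}) and~(\ref{eq:NLOseries}) give
$x_1=1+\epsilon+O(\epsilon^2)$. This is the required value $d-1$. It was not
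imposed, so it checks the regularization and the mode counting. At orders
$\epsilon^2$ and $\epsilon^3$ we know the two highest powers of $q$, and we
use $x_1=d-1$ to fix the linear term. The reduced anomalous exponent is then
\begin{equation}\label{eq:main}
\frac{\Delta_q}{q(1-q)}=\frac\epsilon2+\frac{2-q}{4}\,\epsilon^2
+\frac{q^2+C}{16}\,\epsilon^3+O(\epsilon^4).
\end{equation}
We have not computed the number $C$, which is independent of $q$. It drops out
of the asymmetry,
\begin{multline}\label{eq:asym}
\Delta_q-\Delta_{1-q}\\
=q(1-q)(1-2q)\Big(\frac{\epsilon^2}4-\frac{\epsilon^3}{16}\Big)
+O(\epsilon^4).
\end{multline}
Equations~(\ref{eq:main}) and~(\ref{eq:asym}) are our central result. The
outgoing speckle is multifractal, but it does not obey Eq.~(\ref{eq:sym}). The
leading violation comes from the $y^3$ term of the saddle-point energy alone,
so it does not depend on the treatment of the fluctuations. The spectrum also
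departs from a parabola at two loops, whereas the bulk spectrum does so only
at four~\cite{review}.

The singularity spectrum follows from Eqs.~(\ref{eq:LO}) and~(\ref{eq:NLO})
without expanding in $h$. At $\alpha=\vartheta_4^2(h)$,
\begin{equation}
f(\alpha)=d-1-\frac8\epsilon\sum_{k\ge1}\frac{kh^{2k}}{1-h^{4k}}
-F_0+O(\epsilon).
\end{equation}
The saddle point covers $0<h<1$. For $h<0$ the formula is the analytic
continuation of the perturbation series to negative $q$. As $h\to1$ we have
$\omega\simeq4\sqrt a\,e^{-\pi\sqrt a/2}$ and $a-V_0\simeq4\sqrt a/\pi$. The
leading term of Eq.~(\ref{eq:loop}) becomes
\begin{equation}
x_q\simeq\frac{\ln^2(4\pi\epsilon q)}{\pi^2\epsilon},\qquad \epsilon q\gg1 .
\end{equation}
The one-loop parabola would make $x_q$ decrease at large $q$, which the
boundedness of the flux forbids. The resummed exponent keeps increasing. It
does not freeze, unlike the exponents of point-contact
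conductances~\cite{janssen,monthus}.

We turn to the role of the excitation. In Eq.~(\ref{eq:wick}) the source
enters only through the distant operator $J^q$, which sets the amplitude of
the power law. A point source and a plane wave therefore give the same
exponents for $b\ll L$, to all orders in $\epsilon$. Within this theory, a
difference between them such as that seen in Ref.~\cite{faez} is a finite-size
effect.

Adding intensities changes the approach to scaling. Take $M$ mutually
incoherent sources at one frequency, with equal mean intensities and
uncorrelated speckle fields, and give each its own replica planes. The cross
term $Z^{11}Z^{22}$ of the second moment is the average of the two operators
$Z^{11}Z^{22}\pm Z^{12}Z^{21}$. One-loop mixing is linear in the
curvature~(\ref{eq:U}). Its first two terms contract two $+$ indices and
vanish, and the third exchanges indices. The symmetric operator has anomalous
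dimension $\Delta_2\simeq-\epsilon$, so the antisymmetric one has $+\epsilon$.
Their amplitudes are equal at $b\sim L$, where $Z^{12}Z^{21}$ averages to zero
at leading order. In the leading-logarithm approximation,
\begin{equation}
\frac{\langle I_B^2\rangle}{\langle I_B\rangle^2}
=\cosh\Big(\epsilon\ln\frac Lb\Big)+\frac1M\sinh\Big(\epsilon\ln\frac Lb\Big).
\end{equation}
The apparent exponent is reduced by a factor $M$ when $\epsilon\ln(L/b)$ is
small, and it recovers its full value when this quantity is large.

For $d=3$, Eq.~(\ref{eq:main}) shifts the peak of $f(\alpha)$ from $2$ by
$0.5$ at one loop and by $1.0$ at two loops. Both values lie below the
numerical result $1.6$ for a reflecting surface, with which the ultrasound
data were compared, and above the measured $0.21\pm0.02$~\cite{faez}. We do
not claim to reproduce that measurement, or the nearly constant
$\Delta_q/[q(1-q)]$ reported with it. The two orders differ substantially at
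$\epsilon=1$. Moreover, the measured boxes ranged from about $1.3$ to
$16$~mm, in a sample $14.5$~mm thick made of $4.11$~mm beads, so the scales in
Eq.~(\ref{eq:def}) were not well separated.

Thicker samples, or simulations with a lead attached to a whole face, could
test the theory with low moments only. Let $\alpha_0$ and $\alpha_1$ be the
values of $\alpha$ at $q=0$ and $q=1$. They are obtained from the scaling of
$\langle\ln I_B\rangle$ and $\langle I_B\ln I_B\rangle/\langle I_B\rangle$.
Equation~(\ref{eq:sym}) would require $\alpha_0+\alpha_1=2(d-1)$, whereas we
find
\begin{equation}
\alpha_0+\alpha_1-2(d-1)=\frac{\epsilon^2}4-\frac{\epsilon^3}{16}
+O(\epsilon^4).
\end{equation}
At $\epsilon=1$ the successive estimates are $0.25$ and $0.19$.

In conclusion, the waves that leave an open medium at the Anderson transition
have a multifractal spectrum of their own. We have derived it to two loops,
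and to all orders in $\epsilon q$ at leading and next-to-leading order. It is
the same for every coherent excitation. The symmetry of the anomalous
exponents, which is exact in the bulk and at reflecting walls, is only the
first approximation at an open surface.

\end{document}
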